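\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newenvironment{remark}{\begin{rem}}{\hfill$\Diamond$\end{rem}}
\newenvironment{example}{\begin{exa}}{\hfill$\Diamond$\end{exa}}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\m{\mathfrak m}
\newcommand\hpi{\widehat\pi}
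\newcommand\Mbar{\overline M}
\newcommand\git{/\!\!/}
\newcommand\irr{\mathrm{irr}}
\newcommand\Loc{\textup{\textsc{Loc}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}

\title[Tensor endofunctors and character varieties]{Tensor endofunctors, character varieties, and Kontsevich's topological model of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In order to explain Drinfeld's count of $\ell$-adic local systems on a curve of genus $g\geq 2$ over $\F_q$, Kontsevich conjectured that Frobenius can be imitated by an endomorphism of the tensor category of complex local systems on a closed surface. This endomorphism should act algebraically on moduli spaces, multiply their symplectic forms by $q$, and have the same periodic points as Frobenius. We disprove the conjecture for every curve. The symplectic condition fails in every rank, and the condition on periodic points fails independently, already as an equality of cardinalities in rank one. We then discard the tensor structure and show that, for each $N\geq 2$, a regular self-map of the $\GL_N$ or $\SL_N$ character variety can multiply the symplectic form by no nonzero constant other than $\pm1$.
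\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Can the action of Frobenius on local systems over a curve in characteristic $p$ be reproduced by an algebraic operation on complex local systems over a topological surface? In 2007 Kontsevich conjectured that it can, compatibly with tensor products. We show that in genus at least two it never can.

The question comes from counting. Let $C$ be a smooth projective geometrically connected curve over $\F_q$. Drinfeld \cite{Dr} counted the irreducible $\ell$-adic local systems of rank two on $C_{\overline\F_q}$ that are fixed by $\Fr^n$, and found that the answer depends on $n$ as if it came from a Lefschetz fixed point formula. Deligne \cite{De} formulated general conjectures of this kind, and Yu \cite{Yu} extended Drinfeld's theorem to all ranks. These proofs go through automorphic forms, and do not produce a space with a self-map whose fixed points are being counted. The first of the proposals in \cite{Ko} is to look for that space in characteristic zero, among the moduli spaces of local systems on a surface.

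The rest of this introduction states the conjecture and our results, and indicates why they hold. Throughout, $S$ is a closed oriented surface of genus $g\geq 2$, and $\pi$ is its fundamental group.

\subsection*{Frobenius as a tensor endofunctor}

Let $\Loc(S)$ be the category of finite-dimensional complex local systems on $S$, i.e.\ of finite-dimensional representations of $\pi$. Let $M_N$ be the moduli space of irreducible local systems of rank $N$. It is a smooth variety with tangent space $H^1(S,\End V)$ at $V$, and it carries Goldman's symplectic form \cite{Go}
$$\omega_N(u,v)=\int_S \tr(u\cup v).$$
For example, $M_1$ is the torus $T=\Hom(\pi,\C^\times)$, and $\omega_1$ is the translation-invariant form given by the intersection pairing. The following is Conjecture 2 of \cite[Section 1.2]{Ko}.

\begin{conjecture}[Kontsevich]\label{conj}
For every smooth projective geometrically connected curve $C/\F_q$ of genus $g\geq2$ there is an endomorphism $\Phi$ of the tensor category $\Loc(S)$ with the following properties.
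\begin{enumerate}
\item[(K1)] For each $N\geq 1$, $\Phi$ acts on the moduli of irreducible local systems of rank $N$ by a rational map defined over $\Q$.
\item[(K2)] This map multiplies $\omega_N$ by $q$.
\item[(K3)] For all $n,N\geq 1$, the $\Fr^n$-invariant irreducible motivic local systems of rank $N$ on $C_{\overline\F_q}$ are identified with the $\Phi^n$-invariant ones over $\overline\Q$ on $S$, compatibly with Galois actions and tensor constructions.
\end{enumerate}
\end{conjecture}

Kontsevich offers the conjecture as a guess, with an informal formulation and with strong doubts about its truth. We know of no earlier proof or disproof. To fix its meaning we use the following definition, which asks for neither exactness nor rationality over $\Q$.

\begin{definition}\label{defn.tensor}
A \emph{tensor endofunctor} of $\Loc(S)$ is a $\C$-linear symmetric monoidal functor $\Phi:\Loc(S)\to\Loc(S)$. It \emph{acts rationally in rank $N$ with multiplier $c\in\C$} if there are a dense Zariski open subset $U\subseteq M_N$ and a morphism $F:U\to M_N$ such that $F^*\omega_N=c\,\omega_N$ and $\Phi(V)\cong F(V)$ for all $V\in U$.
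\end{definition}

In Section~\ref{sec.conjecture} we prove that the geometric conditions (K1)--(K2) cannot be met, even in one rank.

\begin{theorem}\label{thm.multiplier}
If a tensor endofunctor of $\Loc(S)$ acts rationally with multiplier $c$ in some rank $N\geq 1$, then $c\in\{-1,0,1\}$.
\end{theorem}

The arithmetic condition (K3) cannot be met either, even if algebraicity is given up entirely. By class field theory, the $\Fr^n$-invariant local systems of rank one on $C_{\overline\F_q}$ are the characters of the finite group $\Jac_C(\F_{q^n})$; see \cite[Section 1.1]{Ko}.

\begin{theorem}\label{thm.count}
Let $C/\F_q$ be a smooth projective geometrically connected curve of genus $g\geq 2$. There is no tensor endofunctor $\Phi$ of $\Loc(S)$ such that
$$\#\bigl\{\chi\in\Hom(\pi,\overline\Q{}^\times) : \Phi^n(\chi)\cong\chi\bigr\}=\#\Jac_C(\F_{q^n})\qquad\text{for all } n\geq 1.$$
\end{theorem}

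\begin{corollary}
Conjecture~\ref{conj} is false for every curve of genus at least two over every finite field. \qed
\end{corollary}

Kontsevich points out that $\Phi$ cannot come from an endomorphism of $\pi$; this is his reason for turning to tensor functors. Indeed, Kneser's inequality \cite{Kn} shows that a self-map of $S$ has degree $0$ or $\pm1$. Our observation is that the restriction of $\Phi$ to local systems with finite monodromy does come from an endomorphism of the profinite completion $\hpi$, where a version of Kneser's obstruction survives. The finite-monodromy local systems of higher rank may all lie outside the open sets $U$. In rank one, however, the tensor structure forces $\Phi$ to be regular everywhere, and rank one suffices to compute the degree.

\subsection*{Frobenius in a single rank}

The argument just sketched uses all ranks at once. A natural way to repair the conjecture is therefore to fix $N$, forget the tensor structure, and ask only for a self-map of the moduli space with multiplier $q$. For $N=1$ there are many such maps. For $N\geq 2$, which includes the case counted by Drinfeld, we show in Sections~\ref{sec.ranktwo} and~\ref{sec.higher} that there are no regular ones.

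\begin{theorem}\label{thm.regular}
Let $N\geq 2$, let $G$ be $\GL_N(\C)$ or $\SL_N(\C)$, and let $X=\Hom(\pi,G)\git G$. Let $X^\irr\subset X$ be the irreducible locus, with its symplectic form $\omega$. Suppose that $F:X^\irr\to X$ is a morphism whose image meets $X^\irr$, and that $F^*\omega=c\,\omega$ on $F^{-1}(X^\irr)$ for a constant $c\neq 0$. Then $c=\pm1$.
\end{theorem}

The map $F$ is not assumed to be finite, surjective, or defined over $\Q$. The closest earlier result that we know is the theorem of March\'e and Simon \cite{MS}, which describes the \emph{automorphisms} of the $\SL_2$ character variety in terms of the mapping class group. The difficulty here is to exclude maps that are not invertible.

The main case is $G=\SL_2$. The singular locus of $X$ is then the image of $T$ under $\chi\mapsto\chi\oplus\chi^{-1}$, and $F$ induces a covering $T\to T$ of degree $|c|^g$. Away from the $2$-torsion points, the conormal spaces of the singular locus form a bundle of simple Lie algebras, and simplicity forces $F$ to identify this bundle with its own pullback. But the bundle does not extend across any $2$-torsion point. The covering must therefore have degree one. The idea of studying a rank two moduli space through its Kummer locus is familiar from the work of Narasimhan and Ramanan on vector bundles \cite{NR}.

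\begin{example}
The values and hypotheses in these theorems are sharp.
\begin{itemize}
\item Pullback along a homeomorphism of $S$ has multiplier $1$ or $-1$, according to its effect on orientation. Pullback along a constant map has multiplier $0$ in rank one.
\item Theorem~\ref{thm.regular} fails for $\GL_1$. In symplectic coordinates on $T$, the map $(x_i,y_i)\mapsto(x_i^q,y_i)$ has multiplier $q$. Theorem~\ref{thm.multiplier} says that this map does not extend to a tensor endofunctor.
\item Theorem~\ref{thm.multiplier} fails in genus one, where the surface has self-maps of every degree.
\end{itemize}
\end{example}

\begin{remark}
Conjecture 1 of \cite{Ko} is weaker than Conjecture~\ref{conj}: it asks for a self-map of \emph{some} variety over $\Q$ with the correct periodic points. We do not decide it. Theorem~\ref{thm.regular} excludes regular maps with multiplier $q$ on the most natural candidate variety, but says nothing about rational maps with poles.
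\end{remark}

\subsection*{Organization of the paper}

Section~\ref{sec.profinite} attaches a profinite degree to each tensor endofunctor, and Section~\ref{sec.conjecture} uses it to prove Theorems~\ref{thm.multiplier} and~\ref{thm.count}. A reader interested only in Conjecture~\ref{conj} may stop there. Section~\ref{sec.leaves} reviews character varieties and shows that a map which rescales the symplectic form cannot collapse a symplectic leaf. We prove Theorem~\ref{thm.regular} for $\SL_2$ in Section~\ref{sec.ranktwo}, and reduce the other cases to that one in Section~\ref{sec.higher}. An appendix contains proofs of three standard lemmas.

\section{The degree of a tensor endofunctor}\label{sec.profinite}

In this section we pass from tensor endofunctors to endomorphisms of the profinite completion $\hpi$, and show that the degree of such an endomorphism is zero or a unit. We identify local systems with finite monodromy with continuous complex representations of $\hpi$. Note that a tensor endofunctor preserves rank, since the rank of a local system is its categorical dimension.

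\begin{lemma}\label{lem.tannaka}
For every tensor endofunctor $\Phi$ of $\Loc(S)$ there is a continuous homomorphism $\varphi:\hpi\to\hpi$ such that $\Phi(V)\cong\varphi^*V$ for every $V$ with finite monodromy.
\end{lemma}

\begin{proof}
Let $\eta_0$ be the forgetful functor from continuous representations of $\hpi$ to vector spaces, and let $\eta(V)$ be the vector space underlying $\Phi(V)$. The functor $\eta$ is $\C$-linear and symmetric monoidal. It is exact because its source is semisimple, and it is then faithful because it preserves dimensions. Thus $\eta$ is a fiber functor.

By \cite[Proposition 2.8 and Theorem 3.2]{DM}, the tensor automorphisms of $\eta_0$ form the group $\hpi$, and the tensor isomorphisms $\eta\cong\eta_0$ form a torsor under this profinite group scheme. The complex points of the torsor are an inverse limit of nonempty finite sets, so we may choose such an isomorphism. The monodromy action of $\pi$ on the spaces $\Phi(V)$ is an action by tensor automorphisms of $\eta$. It therefore defines a homomorphism $\pi\to\hpi$, and we let $\varphi$ be its continuous extension.
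\end{proof}

Surface groups are good in the sense of Serre: the map $H^*(\hpi,\Z/m)\to H^*(S,\Z/m)$ is a ring isomorphism for all $m$; see \cite[I.2.6]{Se} and \cite[Section 3]{GJZ}. For a prime $\ell$ we set $H^*(\hpi,\Z_\ell)=\varprojlim H^*(\hpi,\Z/\ell^k)\cong H^*(S,\Z_\ell)$.

\begin{definition}
The \emph{degree} of a continuous endomorphism $\varphi$ of $\hpi$ is the element $\deg\varphi\in\widehat\Z=\prod_\ell\Z_\ell$ whose $\ell$-component is the scalar by which $\varphi^*$ acts on $H^2(\hpi,\Z_\ell)\cong\Z_\ell$.
\end{definition}

The next statement is a profinite form of Kneser's theorem, and we claim no novelty for it. Its proof is Hopf's argument \cite{Ho} that a map of nonzero degree is injective on rational cohomology.

\begin{proposition}\label{prop.dichotomy}
A continuous endomorphism $\varphi$ of $\hpi$ is either an automorphism or has degree zero. In particular, $\deg\varphi\in\widehat\Z^\times\cup\{0\}$.
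\end{proposition}

\begin{proof}
A surjective endomorphism of a finitely generated profinite group is an automorphism \cite[Proposition 2.5.2]{RZ}. Suppose that $\varphi$ is not surjective. Its image is closed, so it lies in an open subgroup $\Gamma$ of index $d\geq 2$. Write $\psi:\hpi\to\Gamma$ for the resulting map. The group $\Gamma$ is the profinite completion of $\Gamma\cap\pi$, which is a surface group of genus $1+d(g-1)>g$.

Fix a prime $\ell$. Comparing ranks, we find a nonzero $a\in H^1(\Gamma,\Z_\ell)$ with $\psi^*a=0$. By Poincar\'e duality there is $b\in H^1(\Gamma,\Z_\ell)$ with $a\cup b\neq0$. So the linear map $\psi^*:H^2(\Gamma,\Z_\ell)\to H^2(\hpi,\Z_\ell)$ between free modules of rank one kills a nonzero element, and is therefore zero. Since $\varphi^*$ factors through $\psi^*$, the $\ell$-component of $\deg\varphi$ vanishes.
\end{proof}

\section{Multipliers and periodic points}\label{sec.conjecture}

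We now disprove Conjecture~\ref{conj}. Fix a tensor endofunctor $\Phi$, and choose $\varphi$ as in Lemma~\ref{lem.tannaka}. On isomorphism classes of rank one local systems, $\Phi$ induces a homomorphism of abstract groups $\Phi_1:T\to T$. It agrees with $\varphi^*$ on torsion points.

\begin{lemma}\label{lem.rankone}
If $\Phi$ acts rationally with multiplier $c$ in some rank $N$, then $\Phi_1$ is a homomorphism of algebraic groups and $\Phi_1^*\omega_1=c\,\omega_1$.
\end{lemma}

\begin{proof}
Let $F:U\to M_N$ be as in Definition~\ref{defn.tensor}, and fix $V\in U$. For $W\in M_N$, write $j_W:T\to M_N$ for the morphism $\chi\mapsto W\otimes\chi$. On the dense open set $j_V^{-1}(U)\subseteq T$, monoidality gives
\begin{equation}\label{eq.twist}
F\circ j_V=j_{F(V)}\circ\Phi_1.
\end{equation}
Taking determinants, we find there that
$$\Phi_1(\chi^N)=\det F(V\otimes\chi)\cdot\bigl(\det F(V)\bigr)^{-1}.$$
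Thus the homomorphism $\chi\mapsto\Phi_1(\chi^N)$ is regular on a dense open set, and by translation it is regular everywhere. It is trivial on the $N$-torsion subgroup $T[N]$. The $N$th power map identifies $T/T[N]$ with $T$, so $\Phi_1$ is itself regular.

The derivative of $j_W$ sends $a\in H^1(S,\C)$ to $a\cdot\mathrm{id}$, so $j_W^*\omega_N=N\omega_1$. Pulling $\omega_N$ back along both sides of \eqref{eq.twist} gives $cN\omega_1=N\Phi_1^*\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.multiplier}]
Write $T=H^1(S,\Z)\otimes\C^\times$. By Lemma~\ref{lem.rankone}, $\Phi_1$ is induced by an endomorphism $A$ of $H^1(S,\Z)$ satisfying $Aa\cup Ab=c\,(a\cup b)$. Choose $a$ and $b$ such that $a\cup b$ generates $H^2(S,\Z)$. We see first that $c\in\Z$. Next, $\Phi_1$ and $\varphi^*$ agree on $T[m]$, so $A$ and $\varphi^*$ agree on $H^1(S,\Z/m)$ for every $m$. Since $\varphi^*$ respects cup products, $\deg\varphi=c$ in $\widehat\Z$. By Proposition~\ref{prop.dichotomy}, the integer $c$ is either zero or a unit at every prime.
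\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.count}]
Suppose that the displayed equality holds for all $n$. The set on its left is a finite subgroup of $T$. It therefore consists exactly of the torsion characters fixed by $(\varphi^*)^n$. Let $A_\ell$ denote the action of $\varphi^*$ on $H^1(\hpi,\Z_\ell)\cong\Z_\ell^{2g}$. The $\ell$-primary part of our subgroup is the kernel of $A_\ell^n-1$ on $(\Q_\ell/\Z_\ell)^{2g}$. Hence $\det(A_\ell^n-1)\neq0$, and
$$v_\ell\bigl(\det(A_\ell^n-1)\bigr)=v_\ell\bigl(\#\Jac_C(\F_{q^n})\bigr)=v_\ell\Bigl(\prod_{i=1}^{2g}(\alpha_i^n-1)\Bigr)$$
for all $n$ and all primes $\ell$. Here the $\alpha_i$ are the Frobenius eigenvalues of $C$. They are algebraic integers with product $q^g$.

By Lemma~\ref{lem.units}, the number of eigenvalues of $A_\ell$ which are $\ell$-adic units equals the number of $\alpha_i$ which are $\ell$-adic units. Let $p$ be the characteristic of $\F_q$. We conclude that $A_\ell$ is invertible for $\ell\neq p$, and that $A_p$ is not invertible. The first conclusion shows that $\deg\varphi\neq0$, since otherwise the image of $A_\ell$ would be isotropic. The second shows that $\varphi$ is not an automorphism. This contradicts Proposition~\ref{prop.dichotomy}.
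\end{proof}

\begin{remark}
Both proofs come down to one feature of Frobenius: it is invertible at some primes and not at others. Proposition~\ref{prop.dichotomy} says that an endomorphism of $\hpi$ cannot distinguish between primes in this way.
\end{remark}

\section{Character varieties and their leaves}\label{sec.leaves}

We turn to Theorem~\ref{thm.regular}. This section recalls the geometry that we need and proves Proposition~\ref{prop.leaves}, which describes how a rescaling acts on symplectic leaves. Write
$$\Mbar_N=\Hom(\pi,\GL_N)\git\GL_N,\qquad R_N=\Hom(\pi,\SL_N),\qquad X_N=R_N\git\SL_N,$$
and let $\omega$ be the restriction of $\omega_N$ to $X_N^\irr$.

A \emph{type} $\tau$ is a list of pairs of positive integers $(\nu_1,m_1),\dots,(\nu_k,m_k)$ with $\sum m_i\nu_i=N$. We call $(\nu_1,\dots,\nu_k)$ its \emph{shape}. Set
$$Y_\tau=\Bigl\{(V_i)\in\prod_i\Mbar_{\nu_i}:\prod_i(\det V_i)^{m_i}=1\Bigr\},\qquad \sigma_\tau:Y_\tau\to X_N,\quad (V_i)\mapsto\bigoplus_i V_i^{\oplus m_i}.$$
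The map $\sigma_\tau$ is finite: traces generate the coordinate rings, and the eigenvalues of an element of $\pi$ on $V_i$ are among its eigenvalues on the sum. Let $Y_\tau^\circ\subseteq Y_\tau$ be the open set on which the $V_i$ are irreducible and pairwise nonisomorphic.

\begin{theorem}[Known results]\label{thm.background}
Let $N\geq 2$.
\begin{enumerate}
\item The varieties $\Mbar_N$, $R_N$ and $X_N$ are irreducible and normal. The irreducible loci in $\Mbar_N$ and $X_N$ are smooth and symplectic, with complements of codimension at least two. The map $\det:\Mbar_N\to T$ is \'etale locally trivial with fiber $X_N$.
\item The Poisson bracket of $\omega$ extends to $X_N$. Its symplectic leaves are the images under the maps $\sigma_\tau$ of the connected components of the $Y_\tau^\circ$. The symplectic form $\omega_\Lambda$ of a leaf $\Lambda$ pulls back to $\sum_i m_i\omega_{\nu_i}$.
\item The space $X_N$ is simply connected. In particular, every invertible regular function on $X_N$ is constant.
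\end{enumerate}
\end{theorem}

For (1) and (2) see \cite{Go}, \cite[Section 11]{Si}, and \cite[Sections 2.1--2.2]{BS}. The expression for $\omega_\Lambda$ can be read off from Goldman's formula for the brackets of traces \cite{Go2}. For (3) see \cite{BL}.

There are finitely many leaves, so every irreducible closed Poisson subvariety of $X_N$ is the closure of a leaf. The dimension of a leaf of shape $(\nu_1,\dots,\nu_k)$ is
\begin{equation}\label{eq.dimension}
\sum_i d(\nu_i)-2g,\qquad\text{where } d(\nu)=\dim M_\nu=2+2(g-1)\nu^2.
\end{equation}
By (1), the connected components of $Y_\tau$ are normal and irreducible. Each is the preimage, under the determinant maps, of a coset of a subtorus of $T^k$.

We will also use a standard lift of $\omega$ to the space of matrices; compare \cite{Ka}. Standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$ embed $R_N$ in $\SL_N^{2g}$. Choose a $2$-cycle $\sum_j n_j[\gamma_j|\delta_j]$ in the bar complex of $\pi$ representing the fundamental class, and write each $\gamma_j$ and $\delta_j$ as a word in the generators. These words are matrix-valued functions on $\SL_N^{2g}$, and
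$$\Omega=\frac12\sum_j n_j\tr\bigl(\gamma_j^{-1}d\gamma_j\wedge d\delta_j\,\delta_j^{-1}\bigr)$$
is a conjugation-invariant regular $2$-form there. At every $\rho\in R_N$, reducible or not, its value on cocycles $u,v\in Z^1(\pi,\mathfrak{sl}_N)\subseteq T_\rho\SL_N^{2g}$ is $\int_S\tr(u\cup v)$.

\begin{definition}
A \emph{rescaling} of $X_N$ with multiplier $c\in\C^\times$ is a morphism $F:X_N\to X_N$ whose image meets $X_N^\irr$, such that $F^*\omega=c\,\omega$ on $X_N^\irr\cap F^{-1}(X_N^\irr)$.
\end{definition}

A rescaling is generically \'etale, hence dominant. Rescalings can therefore be composed, and their multipliers multiply. For regular functions $a$ and $b$ we have
\begin{equation}\label{eq.bracket}
\{F^*a,F^*b\}=c\,F^*\{a,b\}.
\end{equation}

\begin{proposition}\label{prop.leaves}
Let $F$ be a rescaling of $X_N$ with multiplier $c$, and let $\Lambda$ be a leaf. Then $F$ maps $\overline\Lambda$ dominantly to the closure of a leaf $\Lambda'$ of the same dimension, and $F^*\omega_{\Lambda'}=c\,\omega_\Lambda$ on a dense open subset of $\Lambda$.
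\end{proposition}

\begin{proof}
By \eqref{eq.bracket}, the preimage of a Poisson ideal under $F^*$ is a Poisson ideal. So the closure of $F(\overline\Lambda)$ is an irreducible Poisson subvariety, and hence is the closure of a leaf $\Lambda'$. It remains to prove the identity of forms, since this forces $F|_\Lambda$ to be generically immersive.

Let $U=X_N^\irr\cap F^{-1}(X_N^\irr)$, and let $W^\circ\subset R_N\times R_N$ be the preimage of the graph of $F|_U$. It is a $\PGL_N\times\PGL_N$-torsor over $U$. The regular form
$$\beta=\mathrm{pr}_2^*\Omega-c\,\mathrm{pr}_1^*\Omega$$
on $\SL_N^{2g}\times\SL_N^{2g}$ restricts to zero on $W^\circ$. Let $W$ be the closure of $W^\circ$. Since $W$ is closed and invariant, its image in $X_N\times X_N$ is closed, and so contains the whole graph of $F$. For the same reason, $W$ contains the closed orbit above each point of its image. Thus $W$ contains every pair $(\rho,\rho')$ of semisimple representations with $F[\rho]=[\rho']$.

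After passing to a variety $Z$ \'etale over a dense open subset of $\Lambda$, we can lift $Z\to\Lambda$ to a map $s:Z\to R_N$ of the form $\bigoplus\rho_i^{\oplus m_i}$, with the $\rho_i$ families of irreducible representations. We can simultaneously lift the composite $Z\to\Lambda'$ to a map $s'$ of the same kind. The cup product description of $\Omega$ shows that $s^*\Omega$ and $s'^*\Omega$ are the pullbacks of $\omega_\Lambda$ and $\omega_{\Lambda'}$. The map $(s,s')$ lands in $W$, so $(s,s')^*\beta=0$ by Lemma~\ref{lem.forms}. This is the required identity.
\end{proof}

The smallest leaves of positive dimension are built from $T$ and its quotient $T/\pm$ by inversion. The form $\omega_1$ descends to the smooth locus of $T/\pm$. Recall that every morphism of varieties between tori is \emph{affine}, i.e.\ a homomorphism followed by a translation.

\begin{lemma}\label{lem.lift}
Let $f$ be a dominant morphism from $T$ to $T$ or to $T/\pm$, with $f^*\omega_1=c\,\omega_1$ generically and $c\neq0$. Then $f$ is, or lifts to, an affine map $h:T\to T$. Moreover $c\in\Z$, and $h$ is finite \'etale of degree $|c|^g$.
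\end{lemma}

\begin{proof}
Suppose that the target is $T/\pm$, and let $B\subset T$ be the preimage of its finite singular set. We claim that $B$ contains no divisor. Let $T'$ be the normalization of a component of $T\times_{T/\pm}T$ dominating the first factor. It has a finite surjection $r:T'\to T$ and a map $f':T'\to T$ lifting $f\circ r$, with $f'^*\omega_1=c\,r^*\omega_1$ on the smooth locus. If $D\subseteq B$ is a prime divisor, choose a prime divisor $D'\subset T'$ above it. Then $T'$ is smooth at the generic point of $D'$, and $f'(D')$ is a point. So $r^*\omega_1$ restricts to zero on $D'$, and $D$ is isotropic. This is impossible because $2g-1>g$.

The \'etale double cover of $T\smallsetminus B$ pulled back from $T\to T/\pm$ therefore extends to an \'etale double cover $T''\to T$. By normality, the tautological lift extends to a dominant morphism $h:T''\to T$, which intertwines the deck transformation with inversion. If $T''$ were connected, it would be a torus and the deck transformation would be a translation. As $h$ is then affine, the function $h(x)^{-1}/h(x)$ would be constant, contradicting dominance. So the cover is trivial, and $f$ lifts.

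In either case, the linear part of $h$ is an integral matrix which multiplies a unimodular symplectic form by $c$. Hence $c\in\Z$, and the determinant of this matrix is $c^g$.
\end{proof}

\section{Rescalings in rank two}\label{sec.ranktwo}

In this section we prove Theorem~\ref{thm.regular} for $X=X_2$. Let $i:T\to X$ be the map $\chi\mapsto\chi\oplus\chi^{-1}$, let $L$ be its image, and let $I\subset\cO_X$ be the ideal of $L$. Set $T^\circ=T\smallsetminus T[2]$. Then $i(T^\circ)$ is the only leaf of dimension $2g$, and $L$ is its closure. Since $I$ is a Poisson ideal, for $x\in L$ the Poisson bracket makes $I_x/\m_xI_x$ into a Lie algebra. For $x\in i(T^\circ)$, these Lie algebras are the fibers of the coherent sheaf
$$\cK=i^*(I/I^2)|_{T^\circ}.$$

For $\chi\in T^\circ$, the groups $H^0(\pi,\chi^{\pm2})$ and $H^2(\pi,\chi^{\pm2})$ vanish. So the spaces $E_\chi=H^1(\pi,\chi^2)$ form a vector bundle $E$ of rank $2g-2$ on $T^\circ$. Cup product identifies $H^1(\pi,\chi^{-2})$ with $E_\chi^*$.

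\begin{proposition}\label{prop.local}
There is an isomorphism $\cK\cong\End(E)/\cO$. Moreover, the following hold at each point $x=i(\chi)$ with $\chi\in T^\circ$.
\begin{enumerate}
\item The Lie algebra $I_x/\m_xI_x$ is isomorphic to $\mathfrak{pgl}_{2g-2}$, and in particular is simple.
\item The ring $\cO_{X,x}$ has a decreasing filtration by ideals $P^k$ such that
$$\bigcap_k P^k=0,\qquad \m_xI_x\subseteq P^3,\qquad \{P^k,P^k\}\subseteq P^{2k-2}.$$
\end{enumerate}
\end{proposition}

This is a calculation in the usual Luna slice model, which we postpone to the end of the section. Its role is to make $\cK$ invariant under rescalings. That invariance is a strong constraint, because $\cK$ remembers which points were removed from $T$.

\begin{lemma}\label{lem.nonfree}
Let $j:T^\circ\hookrightarrow T$ be the inclusion. The coherent reflexive sheaf $j_*\cK$ fails to be locally free exactly at the points of $T[2]$.
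\end{lemma}

\begin{proof}
The sheaf is coherent and reflexive because $\cK$ is a vector bundle and $T[2]$ has codimension at least two. Since $\End(E)\cong\cO\oplus\cK$, it suffices to show that $j_*\End(E)$ is not locally free at any point of $T[2]$.

Put $x_r=\chi(a_r)^2-1$ and $y_r=\chi(b_r)^2-1$. These functions define an \'etale map $z:T\to\C^{2g}$ with $z^{-1}(0)=T[2]$. Record a cocycle with coefficients in $\chi^2$ by its values $(u_r,v_r)$ on the generators $(a_r,b_r)$. The relation $\prod[a_r,b_r]=1$ imposes the single condition
$$\sum_r(x_rv_r-y_ru_r)=0,$$
and the coboundaries are the multiples of $z(\chi)$. Hence $E_\chi=z(\chi)^\perp/\C z(\chi)$, where $\perp$ refers to the standard symplectic form. In other words, $E$ is pulled back from the null correlation bundle on $\PP^{2g-1}$. Direct image commutes with \'etale base change, so the claim follows from Lemma~\ref{lem.null}.
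\end{proof}

\begin{theorem}\label{thm.ranktwo}
Every rescaling of $X_2$ has multiplier $\pm1$.
\end{theorem}

\begin{proof}
Let $F$ be a rescaling with multiplier $c$. By Proposition~\ref{prop.leaves}, it maps $L$ dominantly to $L$. The normalization of $L$ is $T/\pm$, and the form on the leaf pulls back to $2\omega_1$. By Lemma~\ref{lem.lift}, $c$ is an integer, and there is a finite \'etale map $h:T\to T$ of degree $|c|^g$ with $F\circ i=i\circ h$. Since $F^*I\subseteq I$, pullback of functions gives a map of vector bundles
$$\psi:h^*\cK\to\cK\qquad\text{over } T^\circ\cap h^{-1}(T^\circ).$$

\textbf{The map $\psi$ is an isomorphism.} Let $\chi\in T^\circ\cap h^{-1}(T^\circ)$, and put $x=i(\chi)$ and $y=F(x)$. By \eqref{eq.bracket}, $c^{-1}\psi_\chi$ is a homomorphism between simple Lie algebras of the same dimension. So it is enough to show that it is not zero.

Suppose that it is zero. Then $F^*I_y\subseteq\m_xI_x\subseteq P^3$. The Lie algebra $I_y/\m_yI_y$ is perfect, so by Nakayama's lemma the ideal $I_y$ is generated by brackets of elements of $I_y$. Therefore $F^*I_y\subseteq P^k$ implies $F^*I_y\subseteq P^{2k-2}$. Since $2k-2>k$ for $k\geq3$, we obtain $F^*I_y=0$. This contradicts the dominance of $F$.

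\textbf{The covering $h$ has degree one.} The reflexive sheaves $h^*j_*\cK$ and $j_*\cK$ are isomorphic outside a finite set, hence isomorphic. As $h$ is \'etale, Lemma~\ref{lem.nonfree} shows that the loci where they fail to be locally free are $h^{-1}(T[2])$ and $T[2]$, respectively. These two sets are therefore equal. They have $|c|^g\,2^{2g}$ and $2^{2g}$ elements, so $|c|=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.local}]
Let $\rho=\chi\oplus\chi^{-1}\in\SL_2^{2g}$. Its orbit is closed, and its stabilizer is the diagonal torus $H\subset\SL_2$. As a representation of $\pi$ we have $\mathfrak{sl}_2=\C\oplus\chi^2\oplus\chi^{-2}$.

\textbf{The slice.} Let $w:\SL_2^{2g}\to\SL_2$ be the product of commutators. The kernel of $dw_\rho$ is $Z^1(\pi,\mathfrak{sl}_2)$. Its cokernel is $H^2(\pi,\mathfrak{sl}_2)=H^2(\pi,\C)$, so by $H$-equivariance its image is the space of off-diagonal matrices. Hence the locus $R'$ on which $w$ is diagonal is smooth at $\rho$, with tangent space $Z^1(\pi,\mathfrak{sl}_2)$.

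Let $\Sigma\subset\SL_2^{2g}$ be an \'etale slice at $\rho$ \cite{Lu}. It is smooth, $H$-stable, and complementary to the orbit, and so it is transverse to $R'$ at $\rho$. After shrinking, $Y=\Sigma\cap R'$ is a smooth affine $H$-variety with
$$T_\rho Y\cong H^1(\pi,\mathfrak{sl}_2)=H^1(\pi,\C)\oplus E_\chi\oplus E_\chi^*.$$
The intersection $Y_0=\Sigma\cap R_2$ is the hypersurface in $Y$ cut out by the invariant function $\mu=w_{11}-1$. By Luna's theorem, $Y_0\git H\to X$ is \'etale.

Choose formal coordinates $(t,u,v)$ on $Y$ which linearize the action of $H$ and correspond to the three summands above. The fixed locus $u=v=0$ consists of the diagonal representations near $\rho$, and $\mu$ vanishes on it. The quadratic term of $\mu$ is the second-order obstruction to deforming $\rho$, which is the cup product \cite{Go,GM}. It is thus a nonzero multiple of the duality pairing $\langle u,v\rangle$. In particular, the hypersurface $\mu=0$ is reduced at $\rho$. Let $B=\C[[t,u,v]]^H$, and let $J\subset B$ be the ideal generated by the products $u_rv_s$. Then
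$$\widehat\cO_{X,x}=B/(\mu),\qquad \widehat I_x=J/(\mu).$$
The ideal $\m_BJ$ consists of the elements of $J$ of order at least three in $(t,u,v)$. Taking quadratic terms therefore gives
\begin{equation}\label{eq.fiber}
I_x/\m_xI_x\;\cong\;\{\text{bilinear forms on }E_\chi\times E_\chi^*\}\big/\,\C\langle\,,\rangle\;=\;\End(E_\chi)/\C.
\end{equation}

\textbf{The bracket.} The invariant $2$-form $\Omega|_Y$ is nondegenerate at $\rho$ by Poincar\'e duality. Shrink $Y$ so that it is nondegenerate everywhere, and let $\Pi$ be the inverse bivector. We do not need $\Omega|_Y$ to be closed. We claim that, for invariant functions $a$ and $b$ on $Y$, the bracket of the induced functions on $Y_0\git H$ is
\begin{equation}\label{eq.pi}
\{a,b\}=\Pi(da,db)|_{Y_0}.
\end{equation}
It suffices to check this at irreducible representations, which are dense in $Y_0$. There $Y_0\to X^\irr$ is a submersion whose fibers are tangent to the $H$-orbits, and $\Omega|_{Y_0}$ is the pullback of $\omega$. So the tangent line to the orbit is the $\Omega$-orthogonal of the hyperplane $TY_0\subset TY$. As $da$ kills that line, the vector $\Omega$-dual to $da$ is tangent to $Y_0$. It then projects to the Hamiltonian vector of $a$, which proves \eqref{eq.pi}. The formula extends by continuity to $a,b\in B$.

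Let $P^k\subseteq\cO_{X,x}$ consist of the functions having a representative in $B$ of order at least $k$. These ideals have zero intersection by Krull's theorem, and $\m_xI_x\subseteq P^3$. Formula \eqref{eq.pi} gives $\{P^k,P^k\}\subseteq P^{2k-2}$, which proves (2). It also shows that the bracket on \eqref{eq.fiber} is computed by the constant bivector $\Pi_\rho$. On functions of $u$ and $v$ this is the standard bracket of $E_\chi\oplus E_\chi^*$. Under that bracket the bilinear forms make up $\mathfrak{gl}(E_\chi)$, with center spanned by $\langle\,,\rangle$. This proves (1).

\textbf{Dependence on $\chi$.} It remains to see that the isomorphisms \eqref{eq.fiber} vary algebraically. Let $a$ be a global section of $I$, and extend it to an invariant function $\tilde a$ on $\SL_2^{2g}$. Then $d\tilde a_\rho=0$: it kills the diagonal directions because $\tilde a$ vanishes on diagonal tuples, and it kills the off-diagonal directions by $H$-invariance. So $\tilde a$ has a well-defined Hessian at $\rho$. By invariance, the coboundaries lie in the kernel of this Hessian. Its restriction to $Z^1(\pi,\chi^2)\times Z^1(\pi,\chi^{-2})$ therefore defines a regular section of $\End(E)$, whose class modulo scalars at each $\chi$ is the image of $a$ under \eqref{eq.fiber}. We obtain a morphism of coherent sheaves $\cK\to\End(E)/\cO$ which is an isomorphism on every fiber. Its target is locally free, so it is an isomorphism.
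\end{proof}

\section{Rescalings in higher rank}\label{sec.higher}

We finish by reducing Theorem~\ref{thm.regular} to Theorem~\ref{thm.ranktwo}. The plan is to find a leaf which is preserved by an iterate of the rescaling and which is fibered by character varieties of smaller rank. The following lemma then passes to a fiber.

\begin{lemma}\label{lem.fiber}
Let $\nu\geq2$, let $B\subseteq T^k$ be a coset of a subtorus, and let $Y\subseteq\Mbar_\nu\times T^{k-1}$ be its preimage under $\det\times\mathrm{id}$. Give the irreducible locus of $Y$ the form $m\omega_\nu+\alpha$, where $m\neq0$ and $\alpha$ is pulled back from $T^{k-1}$. If a dominant morphism $F:Y\to Y$ generically multiplies this form by $c\neq0$, then $X_\nu$ has a rescaling with multiplier $c$.
\end{lemma}

\begin{proof}
Tensoring with a suitable character identifies any fiber of $Y\to B$ with $X_\nu$, and the form restricts to $m\omega$ on it. By Theorem~\ref{thm.background}(3), every morphism from $X_\nu$ to $T^k$ is constant. So $F$ maps each fiber into a fiber. Its restriction to a general fiber is the required rescaling.
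\end{proof}

Passing to an iterate replaces the multiplier by a power. To recover the multiplier itself we use the following.

\begin{lemma}\label{lem.rational}
For $N\geq2$, the multiplier of a rescaling of $X_N$ is rational.
\end{lemma}

\begin{proof}
Since $d(1)=2g$ and $d(2)=8g-6>4g$, formula \eqref{eq.dimension} shows that the leaves of dimension $2g$ are exactly those of shape $(1,1)$. Consider one with multiplicities $m_1,m_2$, and write $m_1/m_2=r/s$ in lowest terms. The corresponding component of $Y_\tau$ is identified with $T$ by $\chi\mapsto(\epsilon_1\chi^{s},\epsilon_2\chi^{-r})$ for suitable $\epsilon_1,\epsilon_2\in T$, and its form is $(m_1s^2+m_2r^2)\,\omega_1$. If $m_1\neq m_2$, this torus is the normalization of the closure of the leaf. If $m_1=m_2$, we may take $\epsilon_1=\epsilon_2$, and the normalization is $T/\pm$.

By Proposition~\ref{prop.leaves}, a rescaling with multiplier $c$ thus induces a dominant map from $T$ to $T$ or $T/\pm$ which multiplies $\omega_1$ by a positive rational multiple of $c$. That number is an integer by Lemma~\ref{lem.lift}.
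\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.regular}]
The variety $X$ is normal and affine, and the complement of $X^\irr$ has codimension at least two. So $F$ extends to a morphism $X\to X$, which is dominant because $c\neq0$. Lemma~\ref{lem.fiber}, with $k=1$ and $B=T$, reduces the case of $\GL_N$ to that of $\SL_N$. By Lemma~\ref{lem.rational}, it now suffices to show that the multiplier $c$ of a rescaling $F$ of $X_N$ is a root of unity. We argue by induction on $N$. The case $N=2$ is Theorem~\ref{thm.ranktwo}, so let $N\geq3$.

We claim that there is $\nu$ with $2\leq\nu<N$ such that the leaves of dimension $d(\nu)$ are exactly those of shape $(\nu,1)$. Leaves of this shape exist, with multiplicities $1$ and $N-\nu$, and by \eqref{eq.dimension} they have dimension $d(\nu)$. First try $\nu=2$. We must solve
$$\sum_i d(\nu_i)=10g-6,\qquad\text{where } d(1)=2g,\quad d(2)=8g-6,\quad d(3)=18g-16.$$
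Both $d(3)$ and $2d(2)$ exceed $10g-6$. So the only solution other than $(2,1)$ consists of $k$ ones with $g(5-k)=3$. This requires $g=3$, $k=4$, and $N\geq4$. In that exceptional case take $\nu=3$ instead. The values of $d$ are then $6,18,38,66,\dots$, and the only way to write $44$ as a sum of these is $38+6$. This proves the claim.

By Proposition~\ref{prop.leaves}, $F$ induces a self-map of the finite nonempty set of leaves of dimension $d(\nu)$. So for some $n\geq 1$ and some leaf $\Lambda$ of shape $(\nu,1)$, the iterate $F^n$ maps $\overline\Lambda$ dominantly to itself and multiplies $\omega_\Lambda$ by $c^n$. Let $Y$ be the component of $Y_\tau$ corresponding to $\Lambda$. The two summands have different ranks, so $\sigma_\tau$ is injective on $Y_\tau^\circ$. Hence the finite map $Y\to\overline\Lambda$ is birational, and is the normalization. Thus $F^n$ lifts to $Y$, and Lemma~\ref{lem.fiber} gives a rescaling of $X_\nu$ with multiplier $c^n$. By induction $c^n$ is a root of unity, and so is $c$.
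\end{proof}

\appendix

\section{Three standard lemmas}

The facts in this appendix are well known. We prove them here in the forms used above.

\begin{lemma}\label{lem.units}
Let $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$ be integral elements of $\overline\Q_\ell$. Suppose that for every $n\geq1$ the products $\prod_i(\alpha_i^n-1)$ and $\prod_j(\beta_j^n-1)$ are nonzero and have the same valuation. Then the two lists contain the same number of units.
\end{lemma}

\begin{proof}
Normalize the valuation by $v(\ell)=1$. Choose $n$ such that $v(\gamma^n-1)>1$ for every unit $\gamma$ in either list. For these $\gamma$, the binomial theorem gives $v(\gamma^{\ell n}-1)=v(\gamma^n-1)+1$. For a nonunit $\gamma$, both valuations are zero. So replacing $n$ by $\ell n$ raises the valuation of each product by the number of units in its list.
\end{proof}

\begin{lemma}\label{lem.forms}
Let $\beta$ be a regular differential form on a smooth complex variety $Q$, and let $W\subseteq Q$ be an irreducible closed subvariety. If $\beta$ restricts to zero on a smooth dense open subset of $W$, then $f^*\beta=0$ for every morphism $f:Z\to Q$ with $Z$ smooth and $f(Z)\subseteq W$.
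\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. Let $\widetilde W\to W$ be a resolution of singularities. The pullback of $\beta$ to $\widetilde W$ vanishes on a dense open set, hence everywhere. The projection $Z\times_W\widetilde W\to Z$ is surjective. By generic smoothness, it restricts to a dominant submersion on some smooth locally closed subvariety $Z'$. The pullback of $f^*\beta$ to $Z'$ factors through $\widetilde W$, and so is zero. Hence $f^*\beta=0$.
\end{proof}

Let $V$ be a symplectic vector space of dimension at least four. The \emph{null correlation bundle} $\cN$ on $\PP(V)$ has fiber $z^\perp/\C z$ at the line $\C z$; see \cite{OSS}.

\begin{lemma}\label{lem.null}
The reflexive extension to $V$ of the pullback of $\End(\cN)$ to $V\smallsetminus\{0\}$ is not locally free at $0$.
\end{lemma}

\begin{proof}
The extension corresponds to the finitely generated graded module $\bigoplus_k H^0(\PP(V),\End(\cN)(k))$. If it were locally free at $0$, this graded module would be free, and $\End(\cN)$ would be a direct sum of line bundles. It would then have the same splitting type on every line of $\PP(V)$.

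If $D\subset V$ is a symplectic plane, then $z^\perp/\C z\cong D^\perp$ for every nonzero $z\in D$. So $\cN$ and $\End(\cN)$ are trivial on the line $\PP(D)$. If $D$ is an isotropic plane, the spaces $D/\C z$ form a subbundle $\cO(1)$ of $\cN|_{\PP(D)}$. Since $\cN$ is self-dual, it has degree zero, and so its summands on this line do not all have the same degree. Hence $\End(\cN)$ is not trivial on this line.
\end{proof}

\end{document}
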